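\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bdd}{\partial}
\newcommand{\Aaa}{\mathcal A}
\newcommand{\Uuu}{\mathcal U}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Heegaard genus under Dehn surgery]{Heegaard genus under Dehn surgery: an unbounded drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-trivial Dehn surgery on a knot in the $3$-sphere can lower Heegaard genus by an arbitrarily large amount: there are hyperbolic knots whose tunnel number is as large as we like and is at least $\frac32-\epsilon$ times the Heegaard genus of their $0$-surgery.
\end{abstract}

\maketitle

\section{Introduction}

In 1989, Gordon and Luecke \cite{GL} proved that no non-trivial surgery on a non-trivial knot $K\subset S^3$ gives back $S^3$. This can be read as a statement about Heegaard genus. The exterior $E(K)$ has genus $t(K)+1$, where $t(K)$ is the tunnel number, and a Heegaard surface for $E(K)$ is also one for every surgered manifold $K(r)$. Their theorem says that if $r\ne\infty$ and $g(K(r))=0$, then $t(K)=0$. The Berge conjecture \cite{Be} would supply the next case: if $g(K(r))=1$, then $t(K)\le 1$. In both cases the genus drops by at most one.

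How far can it drop in general? Degeneration of genus under Dehn filling is surveyed in \cite{BD} and \cite{MS}, and is taken up for knots in $S^3$ in \cite{BGL1}. The trivial surgery shows that one slope on a knot exterior can lower the genus by any amount. For the other slopes on a hyperbolic knot, the following is known:
\begin{itemize}
\item For all but finitely many $r$ the drop is at most one \cite{MR}, \cite{Ri}, \cite{RS}. The exceptional slopes depend on $K$.
\item For non-integral $r$, and under further hypotheses, $t(K)$ is bounded by a linear function of $g(K(r))$ \cite{BGL1}.
\item For integral $r$, the dual knot can have arbitrarily large bridge number with respect to the genus $2$ splittings of $K(r)$ \cite{BGL2}. But these knots are all obtained by filling one link exterior, so their tunnel numbers are bounded.
\end{itemize}

To our knowledge it has remained open whether the drop under non-trivial surgery is bounded, and we know of no earlier example in which it exceeds one. We show that there is no bound.

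\begin{thm}\label{thm:main}
For every $\epsilon>0$ there are a constant $C$ and hyperbolic knots $K_n\subset S^3$, $n\ge3$, such that
$$g(K_n(0))\le 2n+C \qquad\text{and}\qquad t(K_n)\ge(3-\epsilon)n-C.$$
\end{thm}

\begin{cor}
The difference $g(E(K))-g(K(0))$ is unbounded on hyperbolic knots $K\subset S^3$. No inequality $t(K)\le \kappa\, g(K(r))+C$ with $\kappa<\frac32$ holds for all non-trivial surgeries on such knots.
\end{cor}

The construction shares an ingredient with work of Berge and Scharlemann \cite{BS}. Their second Heegaard splittings come from the fact that surgery on a pushed-in primitive curve leaves a handlebody a handlebody. Their basic example is a genus $2$ handlebody carrying three curves, any two of which form a primitive pair. We let $K$ be a pushed-in copy of one of the three, and attach knot exteriors $E(J)$ and $E(J')$ along the other two. Surgery on $K$ along the surface slope makes these two curves parallel. The surgered manifold then contains the exterior of $J\# J'$, and a further use of primitive pairs gives it a Heegaard splitting far smaller than any that comes from $E(K)$.

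Several ideas are borrowed. Osoinach \cite{Os} used a pair of pants that becomes an annulus after $0$-surgery. The degeneration of tunnel number on adding $2$-bridge summands is due to Kobayashi \cite{Ko}. Kobayashi and Rieck \cite{KR} used knots of high distance to make genus additive. Lower bounds for genus from representations go back at least to Lustig and Moriah \cite{LM}. Our lower bound also depends on Li's theorem on amalgamations \cite{Li1}.

The paper is arranged as follows. Section \ref{sect:primitive} describes the surgery, and Section \ref{sect:theta} the saving that it makes possible. In Section \ref{sect:examples} we build a knot in a handlebody and bound the genus of its surgery from above. Section \ref{sect:tori} shows that the exterior of this knot has no essential tori, and Section \ref{sect:lower} gives the lower bound on genus. In Section \ref{sect:closing} the handlebody is embedded in $S^3$.

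\section{Surgery on a primitive curve}\label{sect:primitive}

All $3$-manifolds are compact, connected and orientable, and $\eta(\cdot)$ denotes an open regular neighborhood. If $\bdd Y$ is connected and non-empty, let $\tau(Y)$ be the least number of disjoint proper arcs in $Y$ whose exterior is a handlebody. Then $g(Y)=\tau(Y)+\mathrm{genus}(\bdd Y)$. We use three standard facts about genus. It does not increase when $2$-handles and $3$-handles are attached. It is additive under connected sum and boundary connected sum \cite{Ha}, \cite{CG}. And if $Y_1$ and $Y_2$ are glued along their common connected boundary $F$, amalgamating splittings shows that
\begin{equation}\label{eq:amalg}
g(Y_1\cup_F Y_2)\le g(Y_1)+g(Y_2)-\mathrm{genus}(F).
\end{equation}

\begin{defin}
Two disjoint curves on the boundary of a genus $2$ handlebody are a {\rm primitive pair} if the handlebody is the boundary connected sum of two solid tori having these curves as longitudes.
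\end{defin}

\begin{lemma}\label{lemma:annulus}
Suppose $Y$ is irreducible and $\Aaa\subset Y$ is a proper annulus whose boundary also bounds an annulus $\Aaa'\subset\bdd Y$. Suppose the core of $\Aaa$ is indivisible and of infinite order in $H_1(Y)$. If the torus $\Aaa\cup\Aaa'$, pushed into the interior, is compressible, then $\Aaa$ is parallel to $\Aaa'$.
\end{lemma}

\begin{proof}
The torus does not lie in a ball, so it bounds a solid torus. The core of $\Aaa$ is indivisible, so it is a longitude of that solid torus.
\end{proof}

Let $P$ be a pair of pants with boundary curves $a,b,c$, and let $U=P\times[-1,1]$. This is the handlebody of \cite[Section 3]{BS}: any two of $a,b,c$ form a primitive pair. Put $\Aaa_a=a\times[-1,1]$ and $\Aaa_b=b\times[-1,1]$. Let $K$ be a curve in the interior of $P=P\times\{0\}$ parallel to $c$, and put $U^-=U-\eta(K)$. On the torus $T=\bdd\eta(K)$ let $\mu$ be the meridian and $\lambda$ the slope given by $P$. Filling along a slope $s$ on $T$ is denoted by appending $(s)$.

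Since $K$ is a core of $U$, the manifold $U^-$ is a compression body, made from $T\times I$ and one $1$-handle. The classes $a,b,\mu$ are a basis of $H_1(U^-)$, and with suitable orientations $\lambda=a+b$.

\begin{prop}\label{prop:surgery}
\leavevmode
\begin{enumerate}
\item $U^-(\lambda)$ is obtained by adding a $1$-handle to a solid torus on which $\Aaa_a$ and $\Aaa_b$ are disjoint longitudinal annuli.
\item Every essential disk in $U^-$ meets $a\cup b$ at least twice.
\item Every incompressible annulus in $U^-$ with boundary in $\Aaa_a\cup\Aaa_b$ is parallel into $\Aaa_a$ or $\Aaa_b$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $U$ as the boundary connected sum of solid tori with longitudes $a$ and $c$. The knot $K$ is the core of the second, and surgery along $\lambda$ turns that summand into a solid torus with meridian $c$. Cutting along the disk bounded by $c$ leaves a solid torus with longitude $a$. On its boundary, $P\times\{1\}$ has been capped off to an annulus between $a$ and $b$.

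(2) Intersection number with a non-separating disk is a non-zero homomorphism on $H_1(U^-)$ that vanishes on $\mu$ and on $a+b$. So such a disk meets both $a$ and $b$. An essential separating disk cuts $U^-$ into $T\times I$ and a solid torus. If it meets $a\cup b$ fewer than two times, it misses both curves. Neither curve is homologous into $T$, so both lie on the solid torus. This is impossible, since they are linearly independent.

(3) Since $a\ne\pm b$ in homology, both ends of the annulus lie in the same annulus, say $\Aaa_a$. An incompressible torus in $U^-$ is parallel to $T$, so it does not carry $a$. Now apply Lemma \ref{lemma:annulus}.
\end{proof}

\section{Sums with few tunnels}\label{sect:theta}

A tunnel number one knot, together with an unknotting tunnel whose ends are distinct, forms a theta curve $\theta$. Call the tunnel $e_0$ and the two edges of the knot $e_+$ and $e_-$. The exterior $E(\theta)$ is a handlebody. Its boundary consists of two pairs of pants, one for each vertex, and three annuli, one for each edge. The meridians of the three edges are indivisible and pairwise independent in $H_1(E(\theta))$.

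\begin{defin}
The {\rm series sum} $\Theta$ of such theta curves $\theta_1,\dots,\theta_n$ is the theta curve obtained by forming, for each $i<n$, the vertex sum of the second vertex of $\theta_i$ with the first vertex of $\theta_{i+1}$, matching edges with the same label.
\end{defin}

The edges of $\Theta$ inherit the labels $e_+,e_-,e_0$. The knot $J=e_+\cup e_-$ is the connected sum of the $n$ knots, and $e_0$ is a proper arc in $E(J)$ with exterior $E(\Theta)$. This exterior is the union of the handlebodies $E(\theta_i)$ along $n-1$ incompressible pairs of pants $\Pi_i=E(\theta_i)\cap E(\theta_{i+1})$. In particular it is irreducible.

\begin{lemma}\label{lemma:theta}
$E(\Theta)$ contains no incompressible torus. It also contains no essential disk that misses the $e_0$-annulus and meets the core of the $e_+$-annulus at most once.
\end{lemma}

\begin{proof}
Isotope an incompressible torus to meet $\bigcup\Pi_i$ minimally. It cannot lie in one handlebody, so it meets the first $E(\theta_i)$ that it enters in annuli with both ends on $\Pi_i$. The ends of such an annulus are homologous meridians, so they are parallel in $\Pi_i$. By Lemma \ref{lemma:annulus} the annulus is parallel into $\Pi_i$, contradicting minimality.

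A disk of the kind described is also a proper disk in $E(J)$. As $J$ is non-trivial, it cuts off a ball from $E(J)$. As it is essential in $E(\Theta)$, that ball contains $e_0$. Then a torus parallel to $\bdd E(J)$ can be isotoped off $e_0$, contradicting the first statement.
\end{proof}

Let $\theta'$ be a trefoil with the tunnel that joins the two maxima of a $2$-bridge presentation. Then $E(\theta')$ is the exterior of the trivial tangle formed by the two minima, so the meridians of its edges $e'_+$ and $e'_-$ are a primitive pair. Let $\Theta'$ be the series sum of $n$ copies $\theta'_1,\dots,\theta'_n$ of $\theta'$. Its knot $J'$ is a connected sum of $n$ trefoils.

\begin{prop}\label{prop:saving}
Let $G$ be obtained by gluing the $e_+$-annulus of $E(\Theta)$ to the $e'_+$-annulus of $E(\Theta')$. Then $\tau(G)\le 2n-2$.
\end{prop}

\begin{proof}
Drill out an arc in each $\Pi_i$ joining the $e_-$ cuff to the $e_0$ cuff. What remains of $\Pi_i$ is an annulus parallel to the meridian of $e_+$. So these $n-1$ arcs turn $E(\Theta)$ into a solid torus, namely a collar of its $e_+$-annulus, to which the $E(\theta_i)$ are attached along $n$ disjoint longitudinal annuli.

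In $G$ this solid torus can be absorbed into a collar of $\bdd E(\Theta')$. The drilled manifold is therefore $E(\Theta')$ with the $E(\theta_i)$ attached along $n$ disjoint essential subannuli of the $e'_+$-annulus. After an isotopy, the $i$th subannulus lies on $E(\theta'_i)$.

Next drill out an arc in each of the $n-1$ pants of $\Theta'$, this time joining the $e'_+$ cuff to the $e'_0$ cuff. The result is a solid torus to which each $E(\theta_i')$ is attached along its $e'_-$-annulus, with $E(\theta_i)$ attached to $E(\theta'_i)$ along its $e'_+$-annulus. The cores of these two annuli are a primitive pair in $E(\theta'_i)$. So $E(\theta'_i)$ serves only as a $1$-handle joining the handlebody $E(\theta_i)$ to the solid torus, and the result is a handlebody.
\end{proof}

\section{A knot in a handlebody}\label{sect:examples}

Fix an even integer $d\ge4$. In $SL_d(\FF_3)$ let
$$A=\mathrm{diag}(-1,-1,1,\dots,1),\qquad x=I+E_{13}.$$
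Then $x$ is a transvection of order $3$, and both $A$ and $-A$ conjugate $x$ to $x^{-1}$. Recall that the transvections generate $SL_d(\FF_3)$ and form a single conjugacy class.

We first embed $P$, and with it $U$ and $K$, in a larger handlebody.

\begin{prop}\label{prop:root}
There are a handlebody $H_0$ and an embedding of $P$ in its interior with the following properties.
\begin{enumerate}
\item The curves $a$ and $b$ bound disjoint disks $D_a,D_b\subset H_0$ that induce the same framings as $P$. The interiors of these disks meet $P$ only in arcs with both ends on $c$.
\item There is a homomorphism $\rho:\pi_1(H_0-K)\to SL_d(\FF_3)$ with
$$\rho(a)=A,\qquad\rho(b)=-A,\qquad\rho(\mu)=x,\qquad\rho(\lambda)=-I.$$
\end{enumerate}
\end{prop}

\begin{proof}
Write $A=y_1^2\cdots y_k^2$ and $-A=y_{k+1}^2\cdots y_{k+l}^2$, where each $y_i$ is a transvection. In a ball $D\times[-1,1]$ choose disjoint disks $D_a,D_b$ in the interior of $D\times\{0\}$. Surround each by an annulus in $D\times\{0\}$, and extend each annulus by a band (a {\em tongue}) that reaches $\bdd D\times\{0\}$. Add $k$ vertical bands through $D_a$ and $l$ vertical bands through $D_b$. Now attach $k+l+1$ one-handles to the ball, each carrying a band, so that the two tongues and all the vertical bands are joined in series. This gives $H_0$ and $P$, and (1) is clear.

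Since $K$ is isotopic to $c$ in $P$, we may compute with $c$. It meets the ball in $2(k+l)$ vertical arcs and two horizontal arcs. By van Kampen's theorem, the group of the complement of these arcs is free. A basis consists of standard meridians of the vertical arcs in $D\times\{1\}$, together with one meridian of each horizontal arc. Send the meridians of both edges of the $i$th vertical band, oriented counterclockwise in $D\times\{1\}$, to $y_i$. Send the two remaining generators to $x$. With the bands ordered suitably, $\rho(a)=A$ and $\rho(b)=-A$.

Each attaching disk of a $1$-handle is punctured twice by $c$. We claim that the counterclockwise loops around its two punctures have the same image, a transvection. At the top of a vertical band this holds by definition. At the bottom, the two loops differ from those at the top by a common conjugation and by inversion. At the end of the tongue for $a$, the two loops map to $x$ and $Ax^{-1}A^{-1}=x$. The same calculation applies to $b$.

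Each $1$-handle contributes a stable letter, which must conjugate the group of one punctured disk to that of the other. All transvections are conjugate, so $\rho$ extends over the $1$-handles.

Finally, let $w$ be the image of a loop that follows the bands from one tongue to the other. It conjugates $x$ to $x$ or to $x^{-1}$, the sign being fixed by orientations. By the choice of the last stable letter we can make $w$ any element that does so. Take $w=I$ or $w=A$. Since $\lambda$ is the product of $a$ with $b$ transported along the bands, $\rho(\lambda)=A\cdot w(-A)w^{-1}=-I$.
\end{proof}

Thicken collars of $a$ in $D_a$ and of $b$ in $D_b$ to solid tori $V_a$ and $V_b$, which meet $U$ in $\Aaa_a$ and $\Aaa_b$. Let $\Theta$ be a series sum of $n$ theta curves coming from tunnel number one knots $J_1,\dots,J_n$, and let $J$ be its knot. The $J_i$ will be chosen in Section \ref{sect:lower}; until then they are arbitrary.

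\begin{defin}
$X_0$ is obtained from $H_0-\eta(K)$ by replacing $V_a$ with $E(J)$ and $V_b$ with $E(J')$. The meridians of $V_a$ and $V_b$ are identified with the longitudes of $J$ and $J'$. The annuli $\Aaa_a$ and $\Aaa_b$ are identified with the $e_+$-annulus of $\Theta$ and the $e'_+$-annulus of $\Theta'$.
\end{defin}

The manifold $X_0$ contains essential tori, which we now remove by drilling. Let $\Sigma=\bdd(U\cup V_a\cup V_b)$. Choose two disjoint parallel disks $\Delta,\Delta'\subset U$ that cut across a tongue, and let $\gamma,\gamma'\subset\Sigma$ be their boundaries. We may assume that the ends of $e_0$ and $e_0'$ are four fixed points of $\Sigma$.

In the part of $H_0$ outside $\Sigma$, choose four disjoint arcs. The first runs from $\bdd H_0$ to one end of $e_0$, and the second from the other end of $e_0$ to $\gamma$. The third and fourth do the same for $e'_0$ and $\gamma'$. By a theorem of Myers \cite[Theorem 1.1]{My}, the arcs can be chosen so that their exterior $O$ is {\em excellent}: it is irreducible and $\bdd$-irreducible, and every incompressible annulus or torus in it is $\bdd$-parallel. We fix $O$ once and for all. It depends only on $d$.

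In $X_0$ these arcs join up with $e_0$ and $e_0'$ to form an arc $\sigma$ from $\bdd H_0$ to $\gamma$ and an arc $\sigma'$ from $\bdd H_0$ to $\gamma'$.

\begin{defin}
$X_1=X_0-\eta(\sigma\cup\gamma\cup\sigma'\cup\gamma')$.
\end{defin}

The boundary of $X_1$ consists of $T$ and a connected surface $S$ of genus $g(H_0)+2$. We can write
$$X_1=O\cup_F B,\qquad B=E(\Theta)\cup_{\Aaa_a}U^-\cup_{\Aaa_b}E(\Theta'),$$
where $F$ is $\Sigma$ with neighborhoods of $\gamma$, $\gamma'$ and the four points removed.

\begin{prop}\label{prop:fillings}
\leavevmode
\begin{enumerate}
\item $X_1(\mu)$ is a handlebody.
\item $g(X_1(\lambda))\le 2n+C_1$, where $C_1$ depends only on $d$.
\item $\lambda$ is null-homologous in $X_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The union of $V_a$ and a $2$-handle along the rest of $D_a$ is a ball. So is the union of $E(J)$ and the same $2$-handle, which is attached along a meridian of $J$. The same holds for $b$, so $X_0(\mu)\cong H_0$. In $X_0(\mu)$, a neighborhood of $\sigma\cup\Delta$ is a ball meeting the boundary in a disk. So removing $\eta(\sigma\cup\gamma)$ amounts to adding a $1$-handle, dual to $\Delta$. The same is true of $\sigma'\cup\gamma'$.

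(2) By Proposition \ref{prop:surgery}(1), $B(\lambda)$ is the manifold $G$ of Proposition \ref{prop:saving} with a $1$-handle added. Hence $\tau(B(\lambda))\le 2n-2$. From $X_1(\lambda)$ drill out $b_1(F)$ arcs in $F$ that cut $F$ into disks. Then drill out tunnel systems for $O$ and for $B(\lambda)$, with ends off those disks. What remains is two handlebodies glued along disks. So
$$g(X_1(\lambda))\le \mathrm{genus}(S)+b_1(F)+\tau(O)+2n-2.$$

(3) The disk $D_a$ misses $\gamma$ and $\gamma'$, and its intersections with $K$ cancel in pairs. The meridians of $\sigma$ and $\sigma'$ are separating curves in $S$. So $a$ is null-homologous in $X_1$. The same holds for $b$, and $\lambda=a+b$.
\end{proof}

\section{Essential surfaces}\label{sect:tori}

\begin{lemma}\label{lemma:B}
$B$ is irreducible, $F$ is incompressible in $B$, and every incompressible torus in $B$ is parallel to $T$.
\end{lemma}

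\begin{proof}
The annuli $\Aaa_a$ and $\Aaa_b$ are incompressible and cut $B$ into irreducible pieces, so $B$ is irreducible.

The surface $F$ lies, with essential boundary, in the surface $F^+$ obtained from $\bdd B-T$ by deleting the $e_0$-annulus and the $e'_0$-annulus. Suppose $F^+$ has a compressing disk, and choose one meeting $\Aaa_a\cup\Aaa_b$ minimally. Either this disk or an outermost subdisk of it is an essential disk in $U^-$, $E(\Theta)$ or $E(\Theta')$. It misses the $e_0$- and $e_0'$-annuli and meets $a\cup b$ at most once. This contradicts Proposition \ref{prop:surgery}(2) or Lemma \ref{lemma:theta}.

By Proposition \ref{prop:surgery}(3), an incompressible torus in $B$ can be isotoped off $\Aaa_a\cup\Aaa_b$. By Lemma \ref{lemma:theta} it then lies in the compression body $U^-$, so it is parallel to $T$.
\end{proof}

\begin{prop}\label{prop:atoroidal}
$X_1$ is irreducible and $\bdd$-irreducible, and every incompressible torus in $X_1$ is parallel to $T$.
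\end{prop}

\begin{proof}
No component of $F$ is a disk. The components of $\bdd O-F$ are two pairs of pants and a surface containing most of $\bdd H_0$, so none is a disk or an annulus. Thus $F$ is incompressible in $O$. By Lemma \ref{lemma:B} it is also incompressible in $B$, so $X_1$ is irreducible. As $X_1$ is not a solid torus, $T$ is incompressible.

Suppose $D$ is a compressing disk for $S$, chosen to meet $F$ minimally. Then $D\cap F$ consists of arcs. If there are any, consider a component of $D\cap O$. Its boundary bounds a disk in $\bdd O$. An outermost arc of $\bdd F$ in that disk cuts off a bigon in $F$ or in $\bdd O-F$, and in either case the bigon can be used to reduce $|D\cap F|$. So $D$ misses $F$. It cannot lie in $O$, which is $\bdd$-irreducible. So it lies in $B$, with boundary in one of the annuli of $S\cap B$. The core of each of these annuli is parallel to a component of $\bdd F$, which contradicts Lemma \ref{lemma:B}.

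Finally, isotope an incompressible torus to meet $F$ minimally. If it meets $F$, it meets $O$ in incompressible annuli, each parallel to an annulus in $\bdd O$. That annulus cannot contain a component of $\bdd O-F$, so it lies in $F$, contradicting minimality. Hence the torus lies in $O$ or $B$. There is no such torus in $O$, and Lemma \ref{lemma:B} applies to $B$.
\end{proof}

\section{A lower bound}\label{sect:lower}

We need two results on distance in the curve complex. The distance of a Heegaard splitting is the distance between its two sets of meridians \cite{He}.

\begin{thm}[Minsky--Moriah--Schleimer \cite{MMS}]\label{thm:MMS}
For each $g\ge2$ there are knots in $S^3$ whose exteriors have genus $g$ Heegaard splittings of arbitrarily large distance.
\end{thm}

Suppose $Y$ is irreducible, with connected boundary of genus at least $2$. Let $\Uuu(Y)$ be the set of boundary curves of those essential surfaces with boundary in $Y$ that have maximal Euler characteristic. If $\bdd Y$ is compressible, these are the boundaries of compressing disks. If $\bdd Y$ is incompressible and $Y$ is not a twisted $I$-bundle, then $\Uuu(Y)$ has bounded diameter \cite[Section 3]{Li1}. The following is from \cite{Li1}; for this formulation see \cite[Theorem 2.2 and the proof of Corollary 2.3]{Li2}.

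\begin{thm}[Li]\label{thm:Li}
There is a number $D(Y)$ with the following property. If a handlebody $W$ is attached to $\bdd Y$ so that its meridians have distance at least $D(Y)$ from $\Uuu(Y)$, then $g(Y\cup W)=g(Y)$, and every incompressible torus in $Y\cup W$ can be isotoped into $Y$.
\end{thm}

\begin{cor}\label{cor:plusone}
Suppose $\bdd Y$ is an incompressible torus. If $J_0$ is a knot whose exterior has a genus $2$ splitting of sufficiently large distance, then $g(Y\cup E(J_0))=g(Y)+1$ for every gluing.
\end{cor}

\begin{proof}
Genus is additive under connected sum, so we may assume that $Y$ is irreducible. Let $E(J_0)=W'\cup W$ be the splitting, where $W'$ is the compression body containing the boundary. Whatever the knot and the gluing, $Y\cup W'$ is $Y$ with one $1$-handle added, so it has genus $g(Y)+1$. Its compressing disks can be isotoped into $W'$. Thus the distance in Theorem \ref{thm:Li} is the distance of the splitting.
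\end{proof}

Theorem \ref{thm:Li} requires connected boundary, so we cap off $T$. Let $Q$ be the exterior of the figure-eight knot. Attach it to $T$ so that its longitude is the slope $\mu^3\lambda^2$. Since $\rho(\mu^3\lambda^2)=I$, the representation $\rho$ extends over $Q$ through $H_1(Q)$. Put $R=(H_0-\eta(K))\cup_TQ$. It depends only on $d$.

\begin{prop}\label{prop:lower}
For each $n\ge3$, the knots $J_1,\dots,J_n$ can be chosen so that
$$g(X_0\cup_TQ)\ \ge\ n+(2n-1)\Big(1-\frac2d\Big)-g(R).$$
\end{prop}

\begin{proof}
Let $L_n$ be the closed manifold obtained by gluing a mirror copy of $R$ to $X_0\cup Q$ along $\bdd H_0$. By (\ref{eq:amalg}), it suffices to arrange that
$$g(L_n)\ge n+(2n-1)(1-2/d).$$

The manifold $E(J)$ is the union of the $E(J_i)$ and a product $\Phi\times S^1$, where $\Phi$ is a planar surface with boundary curves $\ell_0,\ell_1,\dots,\ell_n$. The fiber $f$ is the meridian of $J$ and of each $J_i$. The curve $\ell_0$ is the longitude of $J$, and $\ell_i$ is the longitude of $J_i$. For $0\le j\le n$, let $L_j$ be obtained from $L_n$ by replacing each $E(J_i)$ with $i>j$ by a solid torus in which $f=3c_i$ and $\ell_i=2c_i$, where $c_i$ is the core. Note that $L_j$ depends only on $J_1,\dots,J_j$. In $L_0$, the place of $E(J)$ is taken by a Seifert manifold $E^*$.

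\medskip
{\bf Step 1:} $g(L_0)\ge(2n-1)(1-2/d)$.
\medskip

The representation $\rho$ extends to the double of $R$, and $L_0$ is obtained from this double by replacing $V_a$ with $E^*$ and $V_b$ with $E(J')$. Extend $\rho$ over $E^*$ by sending each $c_i$ to $A$. This is consistent, since $f\mapsto A^3=A$ and $\ell_0\mapsto A^{2n}=I$. Extend it over $E(J')$ by sending every meridian to $-A$. Then $\pi_1(L_0)$ acts on $\FF_3^d$. We count the $1$-cocycles for this action.

Let $M\subset\FF_3^d$ be the subspace fixed by $A$. It has dimension $d-2$. The group $\pi_1(E^*)$ acts trivially on $M$, so any homomorphism $\pi_1(E^*)\to M$ is a cocycle. Since
$$H_1(E^*)/\langle f,\ell_0\rangle\cong(\mathbb Z/3)^{n-1},$$
those that vanish on $\pi_1(\bdd E^*)$ form a space of dimension $(n-1)(d-2)$.

The meridians of $J'$ act on $M$ by $-1$, so cocycles $z:\pi_1(E(J'))\to M$ are Fox $3$-colorings of $J'$ with values in $M$. As $J'$ is a sum of $n$ trefoils, those that vanish on a fixed meridian $m$ form a space of dimension $n(d-2)$. They also vanish on the longitude $\ell$ commuting with $m$, because $z(m\ell)=z(\ell m)$ gives $-z(\ell)=z(\ell)$.

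By van Kampen's theorem, cocycles of both kinds extend by zero over the rest of $L_0$. So the space of cocycles has dimension at least $(2n-1)(d-2)$. A cocycle is determined by its values on generators, and $\pi_1(L_0)$ is generated by $g(L_0)$ elements. Hence $d\cdot g(L_0)\ge(2n-1)(d-2)$.

\medskip
{\bf Step 2:} Given $J_1,\dots,J_{j-1}$, we can choose $J_j$ so that $g(L_j)\ge g(L_{j-1})+1$.
\medskip

Let $Y_j$ be $L_{j-1}$ with the interior of the $j$th solid torus removed. We check that $\bdd Y_j$ is incompressible. Let $\Omega$ be the complement of $E^*$ in $L_0$. The fiber $f$ is non-trivial in $\pi_1(\Omega)$, since $\rho(f)=A$. So either $\bdd\Omega$ is incompressible, or $\Omega$ is the connected sum of a closed manifold and a solid torus whose meridian is not $f$.

In either case, apart from a closed summand, $Y_j$ is a Seifert manifold to which some manifolds with incompressible boundary are attached along tori. Besides the boundary circle corresponding to $\bdd Y_j$, the base of the Seifert manifold has at least $n-1\ge2$ further boundary circles or cone points. So the Seifert manifold has incompressible boundary, and therefore so does $Y_j$.

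By Theorem \ref{thm:MMS} and Corollary \ref{cor:plusone}, there is a tunnel number one knot $J_j$ with $g(L_j)=g(Y_j)+1$. Since $L_{j-1}$ is a Dehn filling of $Y_j$, we have $g(Y_j)\ge g(L_{j-1})$.

\medskip
Steps 1 and 2 together give the required bound on $g(L_n)$.
\end{proof}

\section{Closing up in the $3$-sphere}\label{sect:closing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an even $d\ge4$ with $4/d\le\epsilon$. Given $n\ge3$, choose $J_1,\dots,J_n$ as in Proposition \ref{prop:lower}, and put $Z=X_1\cup_TQ$.

By Proposition \ref{prop:atoroidal}, $Z$ is irreducible and its boundary $S$ is incompressible. Since $Q$ contains no essential annulus or torus, every incompressible torus in $Z$ is isotopic to $T$. Because it contains $T$, the manifold $Z$ is not an $I$-bundle. So $\Uuu(Z)$ is bounded.

By Proposition \ref{prop:fillings}(1), $H=X_1(\mu)$ is a handlebody with boundary $S$. Fix a non-separating meridian $u$ of $H$. Apply Theorem \ref{thm:MMS} in the genus of $S$, and fill the knot back in. This gives a Heegaard splitting $S^3=H'\cup W$ in which some non-separating meridian $u'$ of $H'$ is as far as we like from all meridians of $W$. Identify $H$ with $H'$ by a homeomorphism taking $u$ to $u'$. Since $\Uuu(Z)$ lies within a bounded distance of $u$, we may assume that Theorem \ref{thm:Li} applies to $Z\cup W$.

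Let $K_n$ be the image of $K$ in $S^3=H\cup W$, so that $E(K_n)=X_1\cup W$. By Proposition \ref{prop:fillings}(3), $\lambda$ is the slope $0$. By Proposition \ref{prop:fillings}(2),
$$g(K_n(0))\le g(X_1(\lambda))\le 2n+C_1.$$

For the tunnel number, note that $E(K_n)\cup Q=Z\cup W$ and $g(Q)=2$. Also $X_0\cup Q$ is obtained from $Z$ by attaching $2$-handles along the meridians of $\gamma$ and $\gamma'$. So (\ref{eq:amalg}) and Theorem \ref{thm:Li} give
$$t(K_n)+2\ \ge\ g(Z\cup W)\ =\ g(Z)\ \ge\ g(X_0\cup Q).$$
By Proposition \ref{prop:lower},
$$t(K_n)\ \ge\ \Big(3-\frac4d\Big)n-g(R)-3.$$
Both inequalities of the theorem now hold, with $C=\max\{C_1,\,g(R)+3\}$.

It remains to show that $K_n$ is hyperbolic. For large $n$ we have $t(K_n)\ge2$, so $K_n$ is neither trivial nor a torus knot. An incompressible torus in $E(K_n)$ then remains incompressible in $E(K_n)\cup Q$. By Theorem \ref{thm:Li} it can be isotoped into $Z$, so it is isotopic to $T$. Being disjoint from $T$, it is parallel to $T$. By Thurston's theorem \cite{Th}, $K_n$ is hyperbolic. For the finitely many remaining $n$, replace $K_n$ by the figure-eight knot and enlarge $C$.
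\end{proof}

\noindent{\bf Remarks on the two bounds.} The representation $\rho$ sends $\lambda$ to $-I$, so it does not extend to the surgered manifold. This is what separates the two bounds. The cocycles on $E^*$ take values in the subspace that $a$ fixes, and those on $E(J')$ in the subspace that $b$ negates. Before surgery, both subspaces can be nearly the whole space. After surgery, $a$ and $b$ are conjugate up to inversion, and the two dimensions add up to at most $d$.

We do not know whether the constant $\frac32$ can be improved, or whether a similar drop occurs at slopes other than $0$. Nor does the construction decide whether $t(K)$ is bounded by some function of $g(K(r))$ for all non-trivial surgeries.

\end{document}
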